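# Exact polaron branches of dipolar fermions in a closely spaced bilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a single dipole in one layer coupled to an interacting gas of dipolar fermions in a second layer. We derive its attractive polaron branches exactly in the limit of small layer separation. No truncation in particle-hole excitations is made, the gas may be a liquid or a crystal, and the error bounds are independent of the system size. All $s$-wave branches have the line shape produced by suddenly doubling the mass and dipole moment of one gas particle. Their centroid is shifted from the dimer energy by $2u-t/2$, where $u$ and $t$ are the interaction and kinetic energies per gas particle. The weights of the $p$-wave branches measure $t$. For weak intralayer interactions we obtain the lines in closed form, and no quasiparticle pole retains a finite fraction of their weight. We also obtain the ground-state energy, and show that omitting the intralayer repulsion changes it by a diverging factor.

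## I. Introduction

Polar molecules confined to parallel layers repel each other within a layer and bind across layers. A single molecule next to a filled layer is therefore a Fermi polaron whose medium can be tuned from a weakly interacting liquid to a Wigner crystal [1]. Its energy has been calculated in the ladder approximation [2] and by fixed-node quantum Monte Carlo [3]. The latter work found that the energy approaches that of an interlayer dimer when the layers are close.

The spectrum was studied by Tiene, Tamargo Bracho, Parish, Levinsen and Marchetti [4]. They found one attractive branch for each dimer level, and traced a change from redshift to blueshift to hole scattering. Their calculation treats the medium as an ideal gas and keeps one particle-hole excitation [5]. They left the extension to a strongly correlated medium open.

Results on related systems indicate that both approximations matter. For a heavy impurity with contact interactions, Pimenov and Goldstein argued diagrammatically that the attractive pole disappears at strong binding [6]. For a static dipole in an ideal three-dimensional gas, the one-excitation ansatz misses a ground state with several occupied bound levels [7]. Interacting media have been treated by exact diagonalization and generalized one-excitation states [8]. Adlong *et al.* modeled an exciton in a Wigner crystal, including the picture of a trion that takes the place of one electron [9]. For an ideal medium, the $s$- and $p$-wave weights are known to scale as the density and its square [10, 11].

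In this work we remove both approximations for closely spaced layers. The picture of the dimer as a heavy composite particle is not new [3, 9]. Our contribution is to prove that it determines the spectrum of the full Hamiltonian on the scale of the Fermi energy, uniformly in the volume, and to derive the resulting weights, shifts and line shapes.

Section II defines the model and Sec. III describes the dimer. The polaron results are in Sec. IV, and their use as a probe in Sec. V. We conclude in Sec. VI. The appendices contain the proofs of the limits.

## II. Model

We take $N$ identical fermions at positions $\mathbf x_i$ in one layer and an impurity at $\mathbf y$ in a layer a distance $d$ away. All have mass $m$ and perpendicular dipole moment $D$. With $\hbar=1$,

$$
H=H_B+\frac{p_y^2}{2m}+\sum_i V(\mathbf x_i-\mathbf y),\qquad 
H_B=\sum_i\frac{p_i^2}{2m}+\sum_{i<j}\frac{D^2}{|\mathbf x_i-\mathbf x_j|^3},
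\tag{1}
$$

$$
V(\mathbf r)=D^2\frac{r^2-2d^2}{(r^2+d^2)^{5/2}} .
\tag{2}
$$

The system is a periodic square of side $L$, and interactions are summed over images. We write $n=N/L^2$, $k_F=\sqrt{4\pi n}$, $E_F=k_F^2/2m$ and $r_0=mD^2$. As in Ref. [4],

$$
U_0=r_0/d,\qquad U_F=k_Fr_0,\qquad E_0=1/md^2 .
$$

Fix a chemical potential $\mu>0$. Let $\Psi$ minimize $H_B-\mu N$ over all particle numbers, with minimum $\Omega$ and energy $E_B=\Omega+\mu N$. Thus

$$
B\equiv H_B-\mu \hat N-\Omega\ge0
\tag{3}
$$

for every particle number. We assume nothing else about $\Psi$. Its kinetic and interaction energies per particle are $t$ and $u$.

An impurity injected at rest gives the state $\Phi=\Psi/L$. Its spectral function, with Lorentzian broadening $\gamma>0$, is

$$
A(E)=\langle\Phi|\delta_\gamma(E+E_B-H)|\Phi\rangle
=\frac{\gamma}{\pi}\big\|(E+i\gamma+E_B-H)^{-1}\Phi\big\|^2 .
\tag{4}
$$

We bring the layers together at fixed $\mu$ and $D$, so that $U_0\to\infty$ while $U_F$ is arbitrary. All estimates hold uniformly for $L\ge U_0r_0$, so the thermodynamic limit can be taken first.

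## III. Dimer states

### A. Vacuum dimer

The relative motion of a pair is governed by $h=-\nabla_r^2/m+V$. We label its levels by $\nu=(n_r,\ell)$, the radial quantum number and angular momentum, and call their energies $E_\nu$ and normalized eigenfunctions $\eta$.

The potential has a unique nondegenerate minimum, with $V=(D^2/d^3)(-2+6r^2/d^2-45r^4/4d^4+\dots)$. For such a well, semiclassical theory [12] gives two facts about each fixed level as $U_0\to\infty$.

First, its energy follows perturbation theory about the harmonic oscillator. With $\mathcal N=2n_r+|\ell|+1$,

$$
E_\nu/E_0=-2U_0+2\sqrt{6U_0}\,\mathcal N-\tfrac{15}{16}(3\mathcal N^2+1-\ell^2)+o(1).
\tag{5}
$$

For the $1s$ level this agrees with Ref. [13]. Levels that differ in $n_r$ or $|\ell|$ are separated by at least a constant times $E_0$.

Second, $\eta$ approaches the oscillator function of width $\lambda=d\,(6U_0)^{-1/4}$, and $\|e^{r/\lambda}\eta\|$ stays bounded.

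We use real orbitals $\eta_1,\eta_2$ along the two axes for a $p$ level. The oscillator functions then give

$$
I_\nu\equiv\Big(\int\eta\Big)^2\simeq4\pi\lambda^2\quad(s),\qquad
I_\nu\equiv\Big(\int r_1\eta_1\Big)^2\simeq8\pi(n_r+1)\lambda^4\quad(p).
\tag{6}
$$

### B. Dimer in the interacting gas

Single out a particle with position $\mathbf X$ and momentum $\mathbf P$. Let $s_j$ be its distances to the other $N-1$ fermions and their images. Define

$$
K_\alpha=B+\frac{P^2}{2\alpha m}+\alpha\,\mathcal U,\qquad \mathcal U=\sum_j\frac{D^2}{s_j^3},\qquad \alpha=1,2 ,
\tag{7}
$$

where $B$ acts on the other fermions. For $\alpha=1$ this is the original gas, and $K_1\Psi=\mu\Psi$ with $\mathbf X=\mathbf x_1$. The operator $K\equiv K_2$ describes a point dimer with twice the mass and dipole moment. It does not depend on $d$.

We define two normalized line shapes:

$$
\mathcal A_s(\omega)=\langle\Psi|\delta_\gamma(\omega+\mu-K)|\Psi\rangle,\qquad
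\mathcal A_p(\omega)=\frac{\sum_a\langle P_a\Psi|\delta_\gamma(\omega+\mu-K)|P_a\Psi\rangle}{\langle P^2\rangle}.
\tag{8}
$$

## IV. Polaron

### A. Spectral properties

Our main result is that, near any fixed $s$ or $p$ level,

$$
\boxed{\;A(E_\nu+\omega)=Z_\nu\Big[\mathcal A_\ell(\omega)+O\big(U_0^{-\beta_\ell}\big)/E_F\Big]\;}
\tag{9}
$$

with $\beta_s=7/20$ and $\beta_p=1/10$. The error is uniform in $L$ and for $\omega$ in a bounded range. Its constant may depend on $\mu$, $\nu$ and $\gamma$. The weights are

$$
Z_\nu=nI_\nu\simeq(k_F\lambda)^2\quad(s),\qquad
Z_\nu=\tfrac12 nmt\,I_\nu\simeq(n_r+1)(k_F\lambda)^4\frac{t}{2E_F}\quad(p).
\tag{10}
$$

The proof is in Apps. A and B.

Thus the $1s,2s,3s,\dots$ branches are asymptotically equal in both weight and shape. The $p$ branches are replicas of a second line. This holds in every phase of the gas, and even though the excited branches lie in the many-body continuum.

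These are the only low-lying branches visible at this order. Consider an energy in the range of Eq. (5) whose distance from all $s$ and $p$ levels is at least of order $E_0$. The same proof gives $A=o(Z_{2p}/E_F)$ there. This includes the positions of the levels with $|\ell|\ge2$.

### B. Line shift

Subtracting $K_1\Psi=\mu\Psi$ from Eq. (7) gives

$$
(K-\mu)\Psi=\big(\mathcal U-P^2/4m\big)\Psi .
\tag{11}
$$

This vector has a norm bounded uniformly in $L$ (App. A), so the unbroadened $s$ line has a finite variance. Since $\langle\mathcal U\rangle=2u$, its centroid is

$$
\boxed{\;\Delta=2u-\tfrac12t\;}
\tag{12}
$$

For the rest of this subsection we take the thermodynamic limit. Write the equation of state as $t+u=E_F\,e(U_F)$. The Hellmann-Feynman theorem gives $u=E_FU_Fe'$ wherever $e$ is differentiable, and so

$$
\Delta/E_F=\tfrac52U_F\,e'(U_F)-\tfrac12e(U_F).
\tag{13}
$$

We can bound $\Delta$ without knowing $e$. The Pauli principle gives $t\ge E_F/2$. The Hartree-Fock state gives $t+u\le E_F(1/2+64U_F/45\pi)$ [1].

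For a lower bound on $u$, write $r^{-3}=(2/\sqrt\pi)\int_0^\infty d\tau\,\tau^{1/2}e^{-\tau r^2}$. A Gaussian has a positive Fourier transform. Keeping its zero mode and subtracting the self-interaction shows that its pair energy per particle is at least $(\pi n/\tau-1)/2$. This energy is also nonnegative. Therefore

$$
u\ge\frac{D^2}{\sqrt\pi}\int_0^{\pi n}d\tau\,\tau^{1/2}\Big(\frac{\pi n}{\tau}-1\Big)=\frac{U_FE_F}{3\sqrt\pi}.
$$

Using $\Delta=\frac52u-\frac12(t+u)=2(t+u)-\frac52t$, we find

$$
\Big(\frac{5}{6\sqrt\pi}-\frac{32}{45\pi}\Big)U_F-\frac14\;\le\;\frac{\Delta}{E_F}\;\le\;\frac{128}{45\pi}U_F-\frac14 .
\tag{14}
$$

Every $s$ branch is therefore redshifted for $U_F<0.276$ and blueshifted for $U_F>1.03$. At small separation the sign is set by $U_F$ alone.

The upper bound in Eq. (14) is the value of Eq. (12) in an ideal Fermi sea. Its first term equals $2\pi D^2n\langle|\mathbf q-\mathbf q'|\rangle$, averaged over the Fermi disc, which is the mean hole-scattering energy of Ref. [4] as $d\to0$. This confirms the mechanism proposed there, but correlations reduce its size. The harmonic-crystal equation of state, $e\simeq(1.597U_F+2.871\sqrt{U_F})/8$ [1, 14], gives

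$$
\Delta/E_F\simeq0.399\,U_F+0.269\sqrt{U_F}\qquad(U_F\gg1).
\tag{15}
$$

Deep in the crystal, an ideal sea thus overestimates the blueshift by a factor approaching $2.27$.

### C. Weak intralayer interactions

Let $U_F\to0$ after $L\to\infty$. Appendix D shows that the lines (8) converge to the Lorentzian broadenings of

$$
\mathcal A_s(\omega)=\frac{2}{E_F},\qquad \mathcal A_p(\omega)=\frac{8|\omega|}{E_F^2},\qquad -\frac{E_F}{2}\le\omega\le0,
\tag{16}
$$

with both functions zero elsewhere. These are dimer-hole continua: a particle of momentum $\mathbf q$ becomes a dimer of the same momentum, at an energy change $-q^2/4m$.

The convergence holds for every $\gamma>0$. Hence the fraction of the weight carried by any pole tends to zero. This proves, for equal masses and dipolar forces in the present limit, the kind of behavior argued for heavy impurities in Ref. [6].

### D. Ground state

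Let $E_{\rm gs}$ be the lowest eigenvalue of $H$, over all total momenta. Appendix C proves

$$
\boxed{\;E_{\rm gs}-E_B=E_{1s}+\min\operatorname{spec}K-\mu+O(U_0^{-1/4})E_F\;}
\tag{17}
$$

uniformly in $L$. The impurity binds a single fermion, in line with the few-body results of Ref. [15].

The shift $\min\operatorname{spec}K-\mu$ lies between $-\mu$ and $\Delta$. It tends to $-E_F$ as $U_F\to0$ (App. D). In that limit the ground state lies $E_F/2$ below the whole visible $1s$ band.

The intralayer repulsion is essential here. If it is dropped from Eq. (1), the impurity can capture of order $U_0$ fermions, and App. C gives

$$
E_{\rm gs}-E_B\le-c\,U_0^2E_0\qquad\text{(ideal gas)},
\tag{18}
$$

with a constant $c>0$. This lies below $E_{1s}\simeq-2U_0E_0$ by a factor of order $U_0$. At large $U_0$, the $1s$ branch of the ideal-gas model is therefore far from that model's ground state.

## V. Tunneling rate and energy of the gas

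The tunneling rate from an auxiliary layer is proportional to $A$ [4]. Equations (10) and (12) turn this measurement into a probe of the gas. The areas of the two lowest lines and the centroid of the first give

$$
t\simeq\frac{Z_{2p}}{m\lambda^2Z_{1s}},\qquad u=\frac{\Delta}{2}+\frac t4 .
\tag{19}
$$

The kinetic and interaction energies of the correlated layer can thus be found separately, using only two-body input. The limitation is the small size of the weights, particularly $Z_{2p}$.

## VI. Conclusions and perspectives

For closely spaced layers, the attractive branches reduce to two line shapes that depend only on the gas. We obtained the branch weights and the $s$-wave centroid at all $U_F$, both line shapes at small $U_F$, and the ground-state energy in terms of the same point-dimer Hamiltonian.

The results are asymptotic, and the error exponents are not claimed to be optimal. They do not replace numerical spectra at moderate $U_0$, and they do not address the repulsive branch. We have not evaluated the full lines (8) at general $U_F$. Since $K$ contains no deep bound state or short length $d$, it is a convenient starting point for calculating the phonon sidebands of the crystal.

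## Appendix A: Estimates uniform in the volume

In Apps. A–C we set $m=D=1$, so $d=1/U_0$. Positive constants $C,c$ are independent of $d$ and $L$. A dilute trial state gives $\Omega\le-cL^2$. Together with the Pauli principle, this bounds $n$ and $t$ above and below by positive constants.

### 1. Localization

We use the IMS localization formula [16] and its many-particle form [17]. Let $a^2+b^2=1$ be smooth real functions. For each subset $S$ of the particles, set

$$
\psi_S=\prod_{j\in S}a(\mathbf x_j)\prod_{j\notin S}b(\mathbf x_j)\,\psi .
$$

The energy of $\psi$ is the sum of the energies of the $\psi_S$, minus $\frac12\sum_j\langle|\nabla a_j|^2+|\nabla b_j|^2\rangle$. Each $\psi_S$ is antisymmetric in the particles outside $S$, so Eq. (3) applies to them. Summing the remaining terms over $S$ gives

$$
B\ge\sum_j\Big[\tfrac12a_jp_j^2a_j-\mu a_j^2-\tfrac12|\nabla a_j|^2-\tfrac12|\nabla b_j|^2\Big]
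+\sum_{j<k}\frac{1-b_j^2b_k^2}{|\mathbf x_j-\mathbf x_k|^3}.
\tag{A1}
$$

Choose $a=1$ within distance 1 of $\mathbf X$ and $a=0$ beyond distance 2. The negative terms are then at most $C\mathcal U$. Let $\nabla'$ collect $\nabla_X$ and those $\nabla_j$ with $s_j\le1$. It follows that

$$
\|\nabla'\varphi\|^2\le C\langle\varphi,K_\alpha\varphi\rangle .
\tag{A2}
$$

### 2. Bounds near the tagged particle

For a real function $F$, symmetric in the untagged particles,

$$
\langle F\varphi,K_\alpha F\varphi\rangle=\operatorname{Re}\langle F^2\varphi,K_\alpha\varphi\rangle+\langle\varphi,\Gamma(F)\varphi\rangle,
\qquad
\Gamma(F)=\frac{|\nabla_XF|^2}{2\alpha}+\frac12\sum_j|\nabla_jF|^2 .
\tag{A3}
$$

Since $\sum_js_j^{-4}\le\mathcal U^{4/3}$, we have $\Gamma(\mathcal U^k)\le C_k\,\mathcal U^{2k+2/3}$. Below, $\mathcal U$ inside $F$ is first capped at a finite value, and the cap is then removed.

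Take $F=\mathcal U^{1/2}$. The left side of Eq. (A3) is at least $\|\mathcal U\varphi\|^2$. The right side is at most $\|\mathcal U\varphi\|\|K_\alpha\varphi\|+C\langle\mathcal U^{5/3}\rangle$. As $5/3<2$, both sides are bounded by $C\|(K_\alpha+1)\varphi\|^2$.

Now apply Eq. (A2) to $\mathcal U^{1/2}\varphi$. Also note that $B$ and $P^2$ commute and are nonnegative. This gives

$$
\|\mathcal U\varphi\|+\|\mathcal U^{1/2}\nabla'\varphi\|+\|B\varphi\|+\|P^2\varphi\|\le C\|(K_\alpha+1)\varphi\| .
\tag{A4}
$$

For $\varphi=\Psi$, $\alpha=1$ and $F=\mathcal U^k$, Eq. (A3) gives $\langle\mathcal U^{2k+1}\rangle\le\mu\langle\mathcal U^{2k}\rangle+C_k\langle\mathcal U^{2k+2/3}\rangle$. All moments of $\mathcal U$ in $\Psi$ are therefore bounded. Write $\|\varphi\|_*=\|(K+1)\varphi\|$. Using Eqs. (11) and (A4),

$$
\langle\mathcal U^k\rangle_\Psi\le C_k,\qquad \|\Psi\|_*\le C,\qquad \langle P_a\Psi,KP_a\Psi\rangle\le C .
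\tag{A5}
$$

### 3. Embedding the point dimer

Let $d\ll R\ll1$. Choose a smooth function $0\le\vartheta\le1$ equal to 1 on $[0,1]$ and to 0 beyond 2. Put

$$
\chi=\vartheta\Big(2\sum_j\vartheta(s_j/R)^2\Big),\qquad \zeta(\mathbf r)=\vartheta(4r/R).
$$

Then $\chi=0$ if some $s_j\le R$, and $\chi=1$ if all $s_j\ge2R$.

The number $M$ of particles within $2R$ of $\mathbf X$ obeys $M\le8R^3\mathcal U$. On the support of $\chi$ we have $\sum_j\vartheta(s_j/R)^2\le1$. The Cauchy-Schwarz inequality then bounds $\Gamma(\chi)$ and the Laplacians of $\chi$ by $CM/R^2\le CR\,\mathcal U$. Also $1-\chi\le M$. Equation (A4) yields

$$
\|[K,\chi]\varphi\|+\|(1-\chi)\varphi\|\le C\sqrt R\,\|\varphi\|_* .
\tag{A6}
$$

For a function $F(\mathbf r,\mathbf X;\dots)$ supported in $r\le R/2$, define

$$
\mathcal SF=\frac1{\sqrt N}\sum_i(-1)^{i-1}F\Big(\mathbf x_i-\mathbf y,\frac{\mathbf x_i+\mathbf y}2;\{\mathbf x_j\}_{j\ne i}\Big),\qquad JF=\mathcal S(\chi F).
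$$

In term $i$ of $JF$, particle $i$ is the only one within $R/2$ of $\mathbf y$. The terms have disjoint supports, so $\|JF\|=\|\chi F\|$.

In these coordinates, exactly,

$$
H-E_B=h+K-\mu+\delta V,
\tag{A7}
$$

$$
\delta V=\sum_j\Big[|\mathbf x_j-\mathbf X-\tfrac{\mathbf r}2|^{-3}+V(\mathbf x_j-\mathbf X+\tfrac{\mathbf r}2)-2s_j^{-3}\Big]+O(L^{-3}).
$$

The last term is the interaction of the pair with its images. The terms linear in $\mathbf r$ cancel. On the support of $\chi$, therefore, $|\delta V|\le C(d^2+r^2)R^{-2}\mathcal U+CL^{-3}$. Combining this with Eqs. (A4) and (A6), for $f$ supported in $r\le R/2$,

$$
\big\|[(H-E_B)J-J(h+K-\mu)]\,f\otimes\varphi\big\|
\le C\Big[\sqrt R\,\|f\|+\frac{\|(d^2+r^2)f\|}{R^2}\Big]\|\varphi\|_* .
\tag{A8}
$$

## Appendix B: Spectral function

Here $R$ is a power of $d$, fixed below, with exponent between 0 and 1. Let $z=\omega+i\gamma$ and $G=(E_\nu+z+E_B-H)^{-1}$. With $W=(H-E_B)\Phi=\sum_iV(\mathbf x_i-\mathbf y)\Phi$, we have

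$$
G\Phi=\frac{\Phi+GW}{E_\nu+z}.
\tag{B1}
$$

We approximate $W$, construct an approximate solution for $GW$, and bound the error using $\|G\|\le1/\gamma$.

### 1. The source

We claim that

$$
\|W-\sqrt n\,J(\zeta w)\|\le CR^{-2},\qquad w=V\otimes\Psi+\frac i2\sum_ar_aV\otimes P_a\Psi .
\tag{B2}
$$

There are three errors to bound.

*The tail.* The function $V_>=(1-\zeta)V$ satisfies $\|V_>\|^2\le CR^{-4}$ and $(|V_>|*|V_>|)(\mathbf x)\le C/(Rx^3)$. Integrating over $\mathbf y$ bounds the squared norm of its contribution to $W$ by $Cn(R^{-4}+R^{-1}\langle\mathcal U\rangle)$.

*Close neighbors.* The rest of $W$ equals $\sqrt n\,\mathcal S[\zeta V\,\Psi(\mathbf X+\mathbf r/2;\dots)]$. Evaluate $\mathcal U$ at the position of the paired fermion. Where $\chi\neq1$, we have $27R^3\mathcal U\ge1$. At most $1+R^3\mathcal U$ terms of $\mathcal S$ overlap at any configuration. Inserting $\chi$ thus produces an error of squared norm at most

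$$
n\|V\|^2\big\langle(1+R^3\mathcal U)(27R^3\mathcal U)^k\big\rangle .
$$

By Eq. (A5) this is smaller than any power of $d$, since $k$ is arbitrary.

*Recoil.* Expanding $\Psi(\mathbf X+\mathbf r/2)=e^{i\mathbf r\cdot\mathbf P/2}\Psi$ to first order costs at most $C\|\zeta r^2V\|\,\|P^2\Psi\|\le C\sqrt{\ln(1/d)}$. This proves Eq. (B2).

### 2. Resonant and off-resonant parts

Let $w_{\rm res}$ be the projection of $w$ onto the eigenspace of $h$ at $E_\nu$. The functions $1$ and $r_a$ are harmonic, so $\int\eta V=E_\nu\int\eta$ and $\int\eta_a r_aV=E_\nu\int\eta_ar_a$. Consequently

$$
\frac{\gamma n}{\pi}\|(z+\mu-K)^{-1}w_{\rm res}\|^2=E_\nu^2Z_\nu\mathcal A_\ell(\omega).
\tag{B3}
$$

By Eq. (6), $\sigma\equiv\|w_{\rm res}\|$ is of order $d^{-7/4}$ for an $s$ level and $d^{-1/2}$ for a $p$ level.

The remainder is $w-w_{\rm res}=v_0\otimes\Psi+\sum_av_a\otimes P_a\Psi$, with $\|v_0\|\le Cd^{-2}$ and $\|v_a\|\le Cd^{-1}$. These functions have $|\ell|\le1$ and are orthogonal to the resonant eigenspace. By Eq. (5), $f_k=(E_\nu-h)^{-1}v_k$ satisfies

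$$
\|f_0\|\le C,\qquad \|f_a\|\le Cd .
$$

Let $\varphi_0=\Psi$, and let $\varphi_a$ be the projection of $P_a\Psi$ onto $K\le d^{-2}$. Equation (A5) gives $\|P_a\Psi-\varphi_a\|\le Cd$ and $\|\varphi_a\|_*\le C/d$. Hence

$$
\sum_a\|v_a\|\,\|P_a\Psi-\varphi_a\|+\sum_{k=0}^2\|f_k\|\,\|\varphi_k\|_*\le C .
\tag{B4}
$$

Our approximate solution is

$$
\Xi=(z+\mu-K)^{-1}w_{\rm res}+\sum_{k=0}^2f_k\otimes\varphi_k .
$$

By Eq. (B4), $(E_\nu+z-h-K+\mu)\Xi=w+O(1)$ in norm.

### 3. The cutoff in the relative coordinate

Suppose that $(E_\nu-h)f=v$. Let $\|\cdot\|_>$ denote the norm on $r>R/8$, where $V\ge0$. Take a function $g$ that rises from 0 at $R/8$ to 1 at $R/4$. Testing the equation against $g^2f$ gives

$$
\|\nabla(gf)\|^2+|E_\nu|\,\|gf\|^2\le\|gf\|\,\|v\|_>+CR^{-2}\|f\|_>^2 .
$$

Since $|E_\nu|\ge d^{-3}$, this implies

$$
\|[h,\zeta]f\|\le C\big(R^{-1}d^{3/2}\|v\|_>+R^{-2}\|f\|_>\big).
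\tag{B5}
$$

For $f=\eta$ the right side is smaller than any power of $d$, by Sec. III A. For $f=f_k$ it is at most $CR^{-2}$, because $\|v_k\|_>\le CR^{-2}$.

### 4. The total error

Apply Eq. (A8) to each term of $\zeta\Xi$. For the resonant term, $\|r^2\eta\|\le Cd^2$ and $(K+1)(z+\mu-K)^{-1}$ is bounded. For the others, use Eq. (B4). Together with Eqs. (B2) and (B5),

$$
\|GW-\sqrt n\,J(\zeta\Xi)\|\le C\big[R^{-2}+\sigma(\sqrt R+d^2/R^2)\big].
\tag{B6}
$$

Choose $R=\sigma^{-2/5}$. Since $\sigma\le d^{-2}$, the right side is $O(\sigma^{4/5})$. Equations (A6) and (B4) then give

$$
\|\Phi+GW\|=\sqrt n\,\|(z+\mu-K)^{-1}w_{\rm res}\|+O(\sigma^{4/5}).
$$

Inserting this and Eq. (B3) into Eqs. (B1) and (4) proves Eq. (9), with error of order $\sigma^{-1/5}$.

At an energy whose distance from all $s$ and $p$ levels is at least $cd^{-2}$, the same argument applies with $w_{\rm res}=0$. Taking $R=d^{1/5}$ gives $A\le Cd^6R^{-4}=Cd^{26/5}$, whereas $Z_{2p}$ is of order $d^5$.

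## Appendix C: Ground-state energy

Let $\kappa=\min\operatorname{spec}K$, so that $0\le\kappa\le C$ by Eq. (A5). Set $R=d^{7/8}$. For the upper bound in Eq. (17), apply Eqs. (A6), (A8) and (B5) to $J(\zeta\eta_{1s}\otimes\varphi)$, with $\varphi$ the ground state of $K$. The error is $O(\sqrt R+d^2/R^2)=O(d^{1/4})$. It remains to prove the lower bound.

### 1. A classical inequality

Order the distances to the impurity as $\rho_1\le\rho_2\le\dots$. We claim that

$$
\sum_jV(\rho_j)+\sum_{j<k,\ \rho_k\le2d}|\mathbf x_j-\mathbf x_k|^{-3}\ge-\frac2{d^3}+c\sum_{j\ge2}\max(\rho_j,d)^{-3}.
\tag{C1}
$$

By scaling, take $d=1$. Then $V\ge-2$, $V$ increases on $[0,2]$, and $V\ge c/\rho^3$ for $\rho\ge2$. The maximum of $-\rho^3V$ occurs at $\rho^2=2/3$ and equals $\frac45(\frac25)^{3/2}<0.2024$.

Particles with $\rho_j>2$ therefore supply their own term in Eq. (C1). A particle with $j\ge3$ and $\rho_j\le2$ is repelled by each of the two nearest ones with energy at least $1/8\rho_j^3$. It contributes at least $(1/4-0.2024)/\rho_j^3$.

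It remains to show that $T=V(\rho_1)+V(\rho_2)+(\rho_1+\rho_2)^{-3}\ge-2+c$ for $\rho_2\le2$. Using $V(0.35)>-1.41$, there are five cases.

| Range | Lower bound on $T$ |
|---|---|
| $\rho_2\le0.35$ | $-4+0.7^{-3}>-1.09$ |
| $\rho_1\le0.35<\rho_2<0.525$ | $-3.41+0.875^{-3}>-1.92$ |
| $0.35<\rho_1\le\rho_2<0.525$ | $-2.82+1.05^{-3}>-1.96$ |
| $\rho_1>0.35,\ \rho_2\ge0.525$ | $-1.41-(0.2024-0.125)/0.525^3>-1.95$ |
| $\rho_1\le0.35,\ \rho_2\ge0.525$ | $-2+(0.216-0.2024)/8$ |

The last line uses $\rho_1+\rho_2\le5\rho_2/3$. This proves Eq. (C1).

### 2. Partition of configuration space

Let $q_i$ be the function $\chi$ for the pair $(\mathbf x_i,\mathbf y)$, multiplied by a smooth cutoff that equals 1 for $r\le2d$ and 0 for $r\ge3d$. The $q_i$ have disjoint supports. Define

$$
j_i=\sin(\pi q_i/2),\qquad j_0=\cos\Big(\frac\pi2\sum_iq_i\Big).
$$

Their squares sum to one. The IMS formula splits the energy into these sectors, with an error that on the support of $q_i$ is at most $Cd^{-2}\mathbf 1_{r\ge2d}+CM/R^2$. We bound $H-E_B+\mu$, minus this error, in each sector.

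*Sectors $i\ge1$.* By Eq. (A7) and $\mathcal U\le K/2$, the operator is at least

$$
h-Cd^{-2}\mathbf 1_{r\ge2d}+(1-Cd^{1/4})K-CL^{-3}.
$$

Let $\Pi$ project onto $\eta_{1s}$, and let $Y=Cd^{-2}\mathbf 1_{r\ge2d}$. Then $Y\le2\Pi Y\Pi+2(1-\Pi)Y(1-\Pi)$. The first term is smaller than any power of $d$. The second is absorbed by the gap of $h$, which is of order $d^{-5/2}$. The operator is thus at least $E_{1s}+\kappa-Cd^{1/4}$.

*Sector 0.* Here either $\rho_1>2d$ or $\rho_2\le3R$. Apply Eq. (A1) around $\mathbf y$, with $a=1$ up to distance $R$ and $a=0$ beyond $2R$. It retains the repulsion needed in Eq. (C1). All localization errors together are at most $Cd^{-2}+CR^{-2}N'$, where $N'$ counts the fermions within $3R$ of $\mathbf y$.

If $\rho_1>2d$, the interlayer energy is at least $cN'/R^3$, so the operator is at least $-Cd^{-2}$. If $\rho_2\le3R$, then $N'\ge2$, and Eq. (C1) gives the lower bound

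$$
-2d^{-3}+cR^{-3}-Cd^{-2}.
$$

Both exceed $E_{1s}+\kappa$ for small $d$, because $E_{1s}\le-2d^{-3}+Cd^{-5/2}$ and $R^{-3}=d^{-21/8}$. This proves Eq. (17).

### 3. Ideal gas

Now omit the intralayer repulsion. Confine the impurity to a disc of radius $d/4$, at a cost $C/d^2$. Put $N_0$ fermions in the lowest Dirichlet orbitals of that disc. Since $V\le-d^{-3}$ for $r\le d/2$, their energy is at most $CN_0^2/d^2-N_0/d^3$. This is at most $-c/d^4$ when $N_0$ is a small multiple of $1/d$.

Give the other fermions the one-body density matrix $b\varrho b$. Here $b$ rises from 0 on the disc to 1 at radius $d/2$, and $\varrho$ is a free Fermi sea of at most $N$ particles, chosen to make the total number $N$. The combined density matrix lies between 0 and 1, so it is admissible. The outer fermions have energy at most $E_B+Cn+Cn\int|V|\le E_B+C/d$. This proves Eq. (18).

## Appendix D: Limit of weak intralayer interactions

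We now use units $m=\mu=1$ and set $g=r_0\to0$. Let $K_\alpha^0=B+P^2/2\alpha$. We first show that, uniformly in $L$,

$$
\|(K_\alpha^0+1)^{-1}-(K_\alpha+1)^{-1}\|\to0 .
\tag{D1}
$$

The difference is nonnegative, so only an upper bound is needed.

We begin with a bound on the local particle number. In Eq. (A1), take $a^2$ to be a small multiple of $(1+s^2)^{-3/2}$, summed over images. Then $\langle B\rangle\ge\frac12T_a-CN_a$, where $N_a=\sum_j\langle a_j^2\rangle$ and $T_a=\sum_j\langle a_jp_j^2a_j\rangle$. Splitting momenta at $Q\ge1$, the Pauli principle gives $N_a\le CQ^2+T_a/Q^2$. For a large fixed $Q$ this yields

$$
\sum_j(1+s_j^2)^{-3/2}\le C(B+1).
\tag{D2}
$$

Next we use a nearest-neighbor factor of the type introduced by Dyson [18]. Let $F=\min_jf(s_j)$, where $f=0$ below $g$, $f=1$ above $\sqrt g$, and $f=\ln(s/g)/\ln(g^{-1/2})$ in between. Then

$$
(1-F)^2+\Gamma(F)+\alpha F^2\mathcal U\le\sum_j\xi(s_j),\qquad
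\xi=\mathbf 1_{s\le\sqrt g}+f'^2+2gf^2/s^3 .
$$

Direct integration gives $\int\xi\,d^2s\le\epsilon\equiv C/\ln(1/g)$. Also $\xi=2g/s^3$ for $s>1$.

Let $\psi$ be a unit vector and $\psi_\Lambda$ its projection onto $|\mathbf P|\le\Lambda$. Put $\varphi=(K_\alpha^0+1)^{-1}\psi_\Lambda$. Since its momenta are bounded, $\varphi=k*\varphi$ in the variable $\mathbf X$ for a rapidly decaying kernel $k$. Hence $|\varphi|^2\le\|k\|_1\,|k|*|\varphi|^2$. Moreover $\xi*|k|\le C_\Lambda\epsilon\,(1+s^2)^{-3/2}$. Equation (D2) now gives $\langle\varphi,\sum_j\xi(s_j)\varphi\rangle\le C_\Lambda\epsilon$.

The variational principle and Eq. (A3), applied to $K_\alpha^0$, give

$$
\begin{aligned}
\langle\psi,(K_\alpha+1)^{-1}\psi\rangle&\ge2\operatorname{Re}\langle F\varphi,\psi\rangle-\langle F\varphi,(K_\alpha+1)F\varphi\rangle\\
&\ge\langle\psi,(K_\alpha^0+1)^{-1}\psi\rangle-4/\Lambda^2-C_\Lambda\sqrt\epsilon .
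\end{aligned}
$$

Taking $g\to0$ and then $\Lambda\to\infty$ proves Eq. (D1). By polynomial approximation, the same convergence holds for every continuous function of these operators that vanishes at infinity.

We can now identify the lines. Since $K_1\Psi=\Psi$, the distribution of $K_1^0$ in $\Psi$ concentrates at 1. The Pauli and Hartree-Fock bounds of Sec. IV B imply $E_F\to\mu=1$ and $t\to E_F/2$. Occupation numbers cannot exceed one, so the distribution of $\mathbf P$ tends to the uniform one on the Fermi disc. Its second moment also converges.

Finally, $K_2^0=K_1^0-P^2/4$, and the two terms commute. By Eq. (D1), the limiting distribution of $K-\mu$ is therefore that of $-P^2/4$. It is weighted by $1$ for $\mathcal A_s$ and by $P^2$ for $\mathcal A_p$, which gives Eq. (16).

Likewise, the limiting distribution of $B=K_1^0-P^2/2$ is uniform on $[0,1]$. Hence $\min\operatorname{spec}K_2^0=\min\operatorname{spec}B\to0$ in the $(N-1)$-particle sector. Equation (D1) gives $\kappa\to0$, so the ground-state shift in Eq. (17) tends to $-E_F$.
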